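\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Rz}{\mathcal R_0}
\newcommand{\Tz}{\mathcal T_0}

\title{A Short Proof of Competitive Exclusion\\ in Malaria Intrahost Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the competitive exclusion theorem of Iggidr, Kamgang, Sallet, and Tewa for a malaria model with $n$ strains and $k$ stages. The growth rate of a weighted geometric mean of the stages of a strain is bounded below by a function of the uninfected cells alone. This bound has a free parameter. One value of it gives all the instability assertions, and another reduces global stability to an inequality in one variable. A third shows that, for one strain and a nonincreasing growth function of the red blood cells, the original sufficient condition can be dropped. We also correct a local assertion of the original theorem.
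\end{abstract}

\section{Introduction}
This paper is concerned with the blood stage of a malaria infection. Free merozoites invade red blood cells, develop inside them, and are released in greater numbers when the cells burst. Anderson, May, and Gupta (AMG) \cite{AMG} described this cycle by three equations. Iggidr, Kamgang, Sallet, and Tewa \cite{IKST} studied the following extension to $n$ strains and $k$ stages of development:
\begin{equation}\label{model}
\left\{
\begin{aligned}
\dot x&=\varphi(x)-x\sum_{i=1}^n\beta_i m_i,\\
\dot y_{1,i}&=\beta_i x m_i-\alpha_{1,i}y_{1,i},\\
\dot y_{j,i}&=\gamma_{j-1,i}y_{j-1,i}-\alpha_{j,i}y_{j,i}\qquad(2\le j\le k),\\
\dot m_i&=r_i\gamma_{k,i}y_{k,i}-\mu_i m_i-u\beta_i x m_i,\\
\dot g_i&=\delta_i y_{k,i}-\mu_{g_i}g_i .
\end{aligned}
\right.
\end{equation}
Here $x$ counts uninfected cells, while $y_{j,i}$, $m_i$, and $g_i$ count the parasitized cells in stage $j$, the merozoites, and the gametocytes of strain $i$. The parameter $u\ge0$ measures the loss of merozoites on invasion, and all other parameters are positive. The function $\varphi$ is $\mathcal C^1$, and for some $x^*>0$
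\begin{equation}\label{hyp}
\varphi>0\ \text{ on }[0,x^*),\qquad \varphi<0\ \text{ on }(x^*,\infty).
\end{equation}

The main theorem of \cite{IKST} says that the disease-free equilibrium (DFE) $(x^*,0,\dots,0)$ is globally asymptotically stable (GAS) when $\Rz\le1$. When $\Rz>1$, and under a condition on $\varphi$, the endemic equilibrium (EE) of the strain with the largest threshold is GAS.

The usual method for such results is that of Korobeinikov \cite{Kor}. One differentiates a Volterra function centered at the EE, and then uses the equilibrium relations to regroup the terms until the arithmetic--geometric mean inequality applies. It is followed in \cite{IKST} and, for $k=1$, by De Leenheer and Pilyugin \cite{DP}. Related exclusion results are known for continuous age structure \cite{Bro,DD,GR} and for rank-one strains \cite{AABH}.

We keep Volterra's function and avoid this computation. Its linear part and its logarithmic part are treated separately, before any equilibrium is introduced. The derivative of the logarithmic part then has a lower bound that depends only on $x$ and on a free parameter. The same bound replaces the spectral arguments for instability.

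One clause of the theorem in \cite{IKST}, local stability of the winning EE under \eqref{hyp} alone, is false as printed. We give a counterexample and prove the clause under a hypothesis weaker than the one used for it in \cite{IKST}.

Section~2 contains the estimates for one strain. In section~3 we prove the theorem and compare the proof with earlier ones. Section~4, which is not needed for the theorem, gives a stronger result for one strain.

\section{Analysis of one strain with $k$ stages}

\subsection{Notation}
We drop the index $i$ whenever a single strain is under discussion. Let $z=(y_1,\dots,y_k,m)$, and write $z\gg0$ if all its components are positive. Put
\[
c_j=r\,\frac{\gamma_j\cdots\gamma_k}{\alpha_j\cdots\alpha_k},\qquad c=c_1,\qquad
\Rz=\frac{c\beta x^*}{\mu+u\beta x^*},\qquad
\Tz=\frac{(c-u)\beta x^*}{\mu}.
\]
The numbers $\Rz-1$ and $\Tz-1$ have the same sign. When they are positive, substitution in \eqref{model} shows that there is exactly one equilibrium at which this strain is present and the others are absent. It is given by
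\begin{equation}\label{EE}
\bar x=\frac{x^*}{\Tz},\qquad
\bar y_j=\frac{\gamma_1\cdots\gamma_{j-1}}{\alpha_1\cdots\alpha_j}\,\varphi(\bar x),\qquad
\bar m=\frac{\varphi(\bar x)}{\beta\bar x},\qquad
\bar g=\frac{\delta\bar y_k}{\mu_g}.
\end{equation}
Note that $0<\bar x<x^*$ and $c\beta\bar x=\mu+u\beta\bar x$.

We work in the nonnegative orthant, which is forward invariant, and use three elementary properties of \eqref{model}.
\begin{itemize}
\item[(a)] Since $\dot x\le\varphi(x)$, the set $\{x\le b\}$ is forward invariant for each $b\ge x^*$. The other equations are then linear with bounded coefficients, so solutions exist for all $t\ge0$. Moreover $\limsup x(t)\le x^*$.
\item[(b)] Since $\varphi(0)>0$, we have $x(t)>0$ for $t>0$. Positivity then propagates around the cycle $y_1\to\dots\to y_k\to m\to y_1$, so $z(0)\ne0$ implies $z(t)\gg0$ for $t>0$.
\item[(c)] Each of $y_1,\dots,y_k,g$ solves a stable scalar linear equation, driven by $xm$ or by the preceding variable. Hence a solution tends to an equilibrium as soon as $x$ and the $m_i$ tend to their values there. The $g_i$ enter no other equation, so they affect neither stability nor attractivity, and we omit them from now on.
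\end{itemize}
We also use LaSalle's principle \cite{LaS}: if a solution stays in a compact set on which a $\mathcal C^1$ function $V$ satisfies $\dot V\le0$, then $\dot V=0$ on its $\omega$-limit set, which is invariant and attracts the solution.

\subsection{Two growth estimates}
For $a>0$ define
\[
L=\frac\beta\mu\Bigl(m+\sum_{j=1}^k c_jy_j\Bigr),\qquad
N_a=\frac{\ln m}{a}+\sum_{j=1}^k\frac{\ln y_j}{\alpha_j}.
\]

\begin{lemma}\label{lem}
Along the solutions of \eqref{model}, every strain satisfies
\begin{equation}\label{L}
\dot L=\beta m\Bigl(\frac{\Tz\,x}{x^*}-1\Bigr)
\end{equation}
and, where $x>0$ and $z\gg0$,
\begin{equation}\label{N}
\dot N_a\ \ge\ h_a(x):=\ln\frac{c\beta x}{a}+1-\frac{\mu+u\beta x}{a}.
\end{equation}
\end{lemma}

\begin{proof}
In the derivative of $m+\sum c_jy_j$ the terms in $y_j$ cancel and leave $((c-u)\beta x-\mu)m$. This is \eqref{L}. Next,
\[
\dot N_a=\frac{\beta xm}{\alpha_1y_1}+\sum_{j=2}^k\frac{\gamma_{j-1}y_{j-1}}{\alpha_jy_j}+\frac{r\gamma_ky_k}{am}
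\;-\;k-\frac{\mu+u\beta x}{a}.
\]
The first $k+1$ fractions have product $c\beta x/a$. Applying $s\ge1+\ln s$ to each of them gives \eqref{N}.
\end{proof}

\section{The general case: $n$ strains with $k$ stages}

\subsection{Global stability results}
Let $\Rz^i$ and $\Tz^i$ be the numbers attached to strain $i$, and now let $\Rz=\max_i\Rz^i$. The following is \cite[Theorem~3.1]{IKST}, apart from the local clause treated in section~\ref{local}. The case $n=1$ is \cite[Theorem~2.1]{IKST}.

\begin{theorem}\label{main}
Assume \eqref{hyp}.
\begin{enumerate}
\item The DFE is GAS on the nonnegative orthant if and only if $\Rz\le1$.
\item If $\Rz>1$, the DFE is unstable. Each strain with $\Rz^i>1$ has an EE $E_i$, given by \eqref{EE}, at which the other strains are absent.
\item Suppose that $\Rz>1$ and $\Tz^1>\Tz^i$ for all $i\ge2$. Then each $E_i$ with $i\ge2$ is unstable.
\item Suppose in addition that
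\begin{equation}\label{cond}
u\beta_1\varphi(\bar x_1)\le\mu_1\alpha^*,\qquad\text{where }\ \alpha^*=-\max_{[0,x^*]}\varphi'.
\end{equation}
Then $E_1$ is GAS on the set $\{z_1\ne0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equilibria were found in \eqref{EE}.

\medskip\noindent\emph{Step 1: instability.}
Consider an equilibrium with $x=\xi$, and suppose that some strain has $\Tz\xi>x^*$, that is, $c\beta\xi>\mu+u\beta\xi$. For this strain take $a=\mu+u\beta\xi$, so that $h_a(\xi)=\ln(c\beta\xi/a)>0$. If the equilibrium were stable, some solution with $z\gg0$ would stay in a bounded set on which $h_a(x)\ge h_a(\xi)/2$. Then $N_a\to+\infty$ by \eqref{N}, which is impossible in a bounded set.

This applies to the DFE when $\Rz>1$. It also applies to $E_i$ in assertion~3, because $\Tz^1\bar x_i>\Tz^i\bar x_i=x^*$. We have proved assertions~2 and~3 and the necessity in assertion~1.

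\medskip\noindent\emph{Step 2: reduction to one variable.}
Two cases remain. If $\Rz\le1$, let $E$ be the DFE and $\xi=x^*$. In assertion~4, let $E=E_1$ and $\xi=\bar x_1$. The numbers $\varepsilon_i=1/\xi-\Tz^i/x^*$ are nonnegative, and in the second case they are positive for $i\ge2$. By \eqref{L}, the function $U=x/\xi-\ln x+\sum_iL_i$ satisfies
\begin{equation}\label{U}
\dot U=\Bigl(\frac1\xi-\frac1x\Bigr)\varphi(x)-x\sum_i\varepsilon_i\beta_im_i .
\end{equation}
In each case we find a function $V$ such that
\begin{equation}\label{V}
\dot V\le D(x)-x\sum_i\varepsilon_i\beta_im_i,
\end{equation}
where $D$ is continuous, vanishes at $\xi$, and is negative elsewhere on $(0,b]$ for some $b>x^*$.

In the first case $V=U$ will do, by \eqref{hyp}. In the second case, with all unindexed symbols referring to strain~1, take
\[
V=U-KN_a,\qquad a=c\beta\bar x=\mu+u\beta\bar x,\qquad K=\frac{c\beta\varphi(\bar x)}{\mu}.
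\]
By \eqref{N}, inequality \eqref{V} holds with $D(x)=(1/\bar x-1/x)\varphi(x)-Kh_a(x)$, and $D(\bar x)=0$. For $x\ne\bar x$ we have $\ln(x/\bar x)>1-\bar x/x$, so
\[
h_a(x)=\ln\frac{x}{\bar x}-\frac uc\Bigl(\frac x{\bar x}-1\Bigr)
>\Bigl(\frac1{\bar x}-\frac1x\Bigr)\Bigl(\bar x-\frac{ux}{c}\Bigr).
\]
Put $\kappa=u\beta\varphi(\bar x)/\mu$. Then $K(\bar x-ux/c)=\varphi(\bar x)-\kappa(x-\bar x)$, and therefore
\[
D(x)<\Bigl(\frac1{\bar x}-\frac1x\Bigr)\bigl[\varphi(x)-\varphi(\bar x)+\kappa(x-\bar x)\bigr].
\]
Condition \eqref{cond} says exactly that $\varphi(x)+\kappa x$ is nonincreasing on $[0,x^*]$. Hence $D<0$ on $(0,x^*]\setminus\{\bar x\}$, and by continuity this persists up to some $b>x^*$.

\medskip\noindent\emph{Step 3: convergence and stability.}
Let $\Omega$ be the part of the orthant where $0<x\le b$ and, in the second case, $z_1\gg0$. By (a) and (b), $\Omega$ is forward invariant and every solution under consideration enters it. On $\Omega$ we have $\dot V\le0$.

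The function $V$ is a sum of terms $ps-q\ln s$, one for each coordinate $s$. Here $p>0$ always, $q>0$ for the coordinates required to be positive in $\Omega$, and the logarithm is absent for the others. Thus $V$ has compact sublevel sets in $\Omega$ and a unique minimum point $P\in\Omega$.

By LaSalle's principle and \eqref{V}, on the $\omega$-limit set of a solution in $\Omega$ we have $x=\xi$ and $\varepsilon_im_i=0$ for all $i$. Invariance gives $\dot x=0$ there, that is,
\[
\sum_i\beta_im_i=\varphi(\xi)/\xi .
\]
In the first case all the $m_i$ therefore vanish. In the second, $m_i=0$ for $i\ge2$, and so $m_1=\bar m_1$. By (c), the solution tends to $E$.

Finally, the solution starting at $P$ is constant, because $V$ cannot increase. It also tends to $E$, so $P=E$. Thus $E$ is the strict minimum of $V$ on $\Omega$, which is a neighborhood of $E$ in the orthant, and $E$ is stable by Liapunov's theorem.
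\end{proof}

\begin{remark}
The set $\{z_1=0\}$ is invariant, whatever the value of $g_1$. So the domain in assertion~4 is the whole basin of $E_1$, and the faces excluded in \cite{IKST} must be read as this set. The proof allows ties among the losing strains, as well as chains of unequal lengths.
\end{remark}

\subsection{The local assertion}\label{local}
Assertion~3 of \cite[Theorem~3.1]{IKST} also states that $E_1$ is asymptotically stable without \eqref{cond}. The proof given there uses \eqref{cond}, and in that case the claim is part of assertion~4 above.

Some hypothesis beyond \eqref{hyp} is necessary, as the oscillations found by De Leenheer and Smith \cite{DS} for logistic growth already indicate. For an explicit example take $n=k=1$, $u=0$, the other parameters of \eqref{model} equal to $1$, and $\varphi(x)=(2-x)(1+x^8)$. Then $\Rz=2$ and $(\bar x,\bar y,\bar m)=(1,2,2)$. The Jacobian in $(x,y,m)$ has trace $\varphi'(1)-2-1-1=2>0$, so $E_1$ is unstable.

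The claim does hold under the following hypothesis. It is weaker than \eqref{cond}, it is automatic for $\varphi(x)=\Lambda-\mu_xx$, and it appears for $k=1$ in \cite{DP,DS}.

\begin{proposition}
In assertion~3 of Theorem~\ref{main}, $E_1$ is asymptotically stable if $d:=-\varphi'(\bar x_1)\ge0$.
\end{proposition}

\begin{proof}
The Jacobian at $E_1$ is block triangular, with one block for $(x,z_1)$ and one for each $z_i$, $i\ge2$. Suppose that a block has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$. For the corresponding strain put $G=\prod_j\alpha_j/(\lambda+\alpha_j)$, so that $|G|\le1$, and eliminate the $y_j$ from the eigenvector equations.

For $i\ge2$ this gives $\lambda+\mu+u\beta\bar x_1=c\beta\bar x_1G$. That is impossible, since $\Tz^i<\Tz^1$ means $c\beta\bar x_1<\mu+u\beta\bar x_1$.

For the first block, let $X$ and $M$ be the $x$- and $m$-components of the eigenvector, and let $F=\beta(\bar mX+\bar xM)$. We get $(\lambda+d)X=-F$ and $(\lambda+\mu)M=(cG-u)F$. If $F=0$, then $M$, $X$, and the whole eigenvector vanish. So $F\ne0$ and $\lambda+d\ne0$. Eliminating $X$ and $M$ yields
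\[
\lambda+c\beta\bar x(1-G)+\beta\bar m\,\frac{\lambda+\mu}{\lambda+d}=0 .
\]
The first two terms have nonnegative real part and the third has positive real part, a contradiction.
\end{proof}

\subsection{Comparison with known results}
Up to normalization, $V$ is the Liapunov function of \cite{IKST}, and \eqref{L} is the identity used there for the DFE. The proof of \eqref{N} is the tangent-line form of the arithmetic--geometric mean inequality. Cancellation of logarithms around a cycle is familiar from \cite{KST,McC,SvdD}, and Step~1 is an elementary case of the method of average Liapunov functions \cite{Hut}. Our contribution is to isolate \eqref{N}, with no equilibrium in it and with $a$ free, and to derive the whole theorem from it and \eqref{L}.

The shortest earlier proof known to us is that of \cite{DP}, which treats $k=1$. Relative to it and to \cite{IKST}, the savings are as follows.
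\begin{enumerate}
\item Both proofs regroup a derivative in all the variables by means of the equilibrium relations. In Step~2 the values $\bar y_j$ and $\bar m$ never occur, and only a function of $x$ is estimated. Even the fact that $V$ is minimal at $E$ needs no computation.
\item Instability is obtained in \cite{DP} from the Jacobian and the Perron--Frobenius theorem. In \cite{IKST} the instability of the DFE comes from next generation theory. Here all the instability assertions follow from \eqref{N}.
\item The Metzler inverses, the Sherman--Morrison--Woodbury formula, and the Schur complement of \cite{IKST} are not needed. Neither is a compact absorbing set for the full system, which both papers invoke.
\item One argument covers every $k$ and every $u\ge0$, and treats the DFE and the EE together. In \cite{DP} the loss term is handled separately in an appendix.
\end{enumerate}

\section{Application to one strain and to the original AMG model}
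For $n=1$ we may use Lemma~\ref{lem} with the moving value $a=c\beta x$. This leads to a different Liapunov function, for which the sector condition introduced in \cite{DP} for $u=0$ suffices for every $u$. We know of no earlier proof of the result in this generality.

\begin{theorem}\label{one}
Let $n=1$, $u\ge0$, and $\Rz>1$. Assume \eqref{hyp} and
\begin{equation}\label{sector}
(x-\bar x)\bigl(\varphi(x)-\varphi(\bar x)\bigr)\le0\qquad\text{for }0\le x\le x^*.
\end{equation}
Then the EE is GAS on $\{z\ne0\}$.
\end{theorem}

\begin{proof}
The set $\Omega=\{0<x<x^*,\ z\gg0\}$ is forward invariant. Suppose that a solution with $z(0)\ne0$ never enters it. Then $x\ge x^*$ for all $t>0$, so $x\to x^*$ and $x+y_1$ is nonincreasing. Hence $y_1$, and with it $z$, is bounded. But $N_a\to+\infty$ for $a=\mu+u\beta x^*$, as in Step~1, a contradiction.

Write $\bar\varphi=\varphi(\bar x)$ and $\psi(x)=\varphi(x)/(\beta x)$, so that $\dot x=\beta x(\psi(x)-m)$. With $U$ and $K$ as in the second case of Step~2, define on $\Omega$
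\[
W=U-KN_{c\beta x}-\frac{\bar\varphi}{\mu}\int_{\bar x}^x\frac{\ln\psi(s)}{s^2}\,ds .
\]
We have $Kh_{c\beta x}(x)=\bar\varphi\,(1/\bar x-1/x)$, and the variation of $a$ contributes $\bar\varphi\,\dot x\ln m/(\mu x^2)$ to $\dot W$. So \eqref{N}, \eqref{U}, and \eqref{sector} give
\begin{equation}\label{W}
\dot W\le\Bigl(\frac1{\bar x}-\frac1x\Bigr)\bigl(\varphi(x)-\bar\varphi\bigr)
-\frac{\beta\bar\varphi}{\mu x}\bigl(m-\psi(x)\bigr)\ln\frac{m}{\psi(x)}\le0 .
\end{equation}
Let $H(s)=s-1-\ln s$. Up to an additive constant, $W$ equals
\[
H\Bigl(\frac x{\bar x}\Bigr)
+\frac{\bar\varphi}{\mu x}H\Bigl(\frac{\beta xm}{\bar\varphi}\Bigr)
+\sum_{j=1}^k\frac K{\alpha_j}H\Bigl(\frac{y_j}{\bar y_j}\Bigr)
+\frac{\bar\varphi}\mu\int_{\bar x}^x\ln\frac{\bar\varphi}{\varphi(s)}\,\frac{ds}{s^2},
\]
as one sees by comparing partial derivatives. Every term is nonnegative, the last by \eqref{sector}, and the sum vanishes only at the EE. Hence the EE is stable.

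Along a solution in $\Omega$ these terms are bounded, so $x$, $xm$, and the $y_j$ stay in compact subsets of $(0,\infty)$. In particular $\dot x=\varphi(x)-\beta xm<0$ whenever $x$ is close enough to $x^*$. The solution therefore stays in a compact subset of $\Omega$.

By LaSalle's principle and \eqref{W}, $m=\psi(x)$ on its $\omega$-limit set. Along a solution in that set $x$ is thus constant, and so are $m$ and $\dot L=\beta m(x/\bar x-1)$. Since $L$ is bounded and $m>0$, we get $x=\bar x$ and $m=\psi(\bar x)=\bar m$. Property (c) completes the proof.
\end{proof}

Condition \eqref{cond} forces $\varphi$ to be nonincreasing on $[0,x^*]$, so it implies \eqref{sector}. The AMG model is the case $n=k=u=1$, $\gamma_1=\alpha_1$, $\varphi(x)=\Lambda-\mu_xx$. Its EE is therefore GAS off the $x$-axis whenever $\Rz>1$, and the restriction $\beta\Lambda\le(\sqrt r+\sqrt{r-1})^2\mu_x\mu$ of \cite[Proposition~2.3]{IKST} can be removed.

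\section{Conclusion}
Competitive exclusion in \eqref{model} follows from two facts about a single strain: an identity for a weighted sum of its stages, and a lower bound for the growth of a weighted sum of their logarithms. The choices $a=\mu+u\beta\xi$, $a=c\beta\bar x$, and $a=c\beta x$ in this bound give, respectively, instability, global stability of the winning strain, and the stronger result for one strain. We leave open whether \eqref{cond} can be replaced by \eqref{sector} when there are several strains and $u>0$.

\begin{thebibliography}{99}
\bibitem{AABH} R. Adenane, F. Avram, M. Beldiman, and A.-D. Halanay, \emph{A Perron--Volterra Lyapunov function for mathematical epidemiology reaction networks (MERN) with non-interacting rank-one strains}, arXiv:2605.01755, 2026.

\bibitem{AMG} R. M. Anderson, R. M. May, and S. Gupta, \emph{Non-linear phenomena in host-parasite interactions}, Parasitology, 99 (1989), pp. S59--S79.

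\bibitem{Bro} C. J. Browne, \emph{A multi-strain virus model with infected cell age structure: Application to HIV}, arXiv:1309.0237, 2013.

\bibitem{DP} P. De Leenheer and S. S. Pilyugin, \emph{Multi-strain virus dynamics with mutations: A global analysis}, arXiv:0707.4501, 2007.

\bibitem{DS} P. De Leenheer and H. L. Smith, \emph{Virus dynamics: A global analysis}, SIAM J. Appl. Math., 63 (2003), pp. 1313--1327.

\bibitem{DD} R. Demasse and A. Ducrot, \emph{An age-structured within-host model for multistrain malaria infections}, SIAM J. Appl. Math., 73 (2013), pp. 572--593.

\bibitem{GR} S. Girel and Q. Richard, \emph{On the global asymptotic stability of an infection-age structured competitive model}, arXiv:2603.29464, 2026.

\bibitem{Hut} V. Hutson, \emph{A theorem on average Liapunov functions}, Monatsh. Math., 98 (1984), pp. 267--275.

\bibitem{IKST} A. Iggidr, J.-C. Kamgang, G. Sallet, and J.-J. Tewa, \emph{Global analysis of new malaria intrahost models with a competitive exclusion principle}, SIAM J. Appl. Math., 67 (2006), pp. 260--278; arXiv:1101.0922.

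\bibitem{KST} T. Kajiwara, T. Sasaki, and Y. Takeuchi, \emph{Construction of Lyapunov functionals for delay differential equations in virology and epidemiology}, Nonlinear Anal. Real World Appl., 13 (2012), pp. 1802--1826.

\bibitem{Kor} A. Korobeinikov, \emph{Global properties of basic virus dynamics models}, Bull. Math. Biol., 66 (2004), pp. 879--883.

\bibitem{LaS} J. P. LaSalle, \emph{The Stability of Dynamical Systems}, SIAM, Philadelphia, 1976.

\bibitem{McC} C. C. McCluskey, \emph{Complete global stability for an SIR epidemic model with delay---distributed or discrete}, Nonlinear Anal. Real World Appl., 11 (2010), pp. 55--59.

\bibitem{SvdD} Z. Shuai and P. van den Driessche, \emph{Global stability of infectious disease models using Lyapunov functions}, SIAM J. Appl. Math., 73 (2013), pp. 1513--1532.
\end{thebibliography}

\end{document}
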